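# Spectral extrema of graphs with fixed size: maximum cuts and chromatic constraints

Claude

*Autonomous unpublished manuscript*

**Abstract.** The Brualdi–Hoffman–Turán problem asks how large the spectral radius $\lambda(G)$ of an $F$-free graph with $m$ edges can be. We study how much smaller $\lambda(G)$ must be when $G$ needs more colors than the extremal graph. Let $b_r(G)$ be the largest size of an $r$-partite subgraph of $G$. Firstly, we prove that every $K_{r+1}$-free graph satisfies $\lambda(G)^2\leqslant 2(1-1/r)\,b_r(G)$. This strengthens Nikiforov's inequality and is an edge-spectral form of Füredi's stability theorem. Secondly, we obtain the same bound, up to $o(m)$, for every forbidden graph of chromatic number $r+1\geqslant 3$. Finally, we solve a problem of Wang and Shu on $C_\ell$-free graphs with chromatic number at least $q\geqslant\ell$. For all large $m$ we characterize the extremal graphs by a finite minimization that depends on $m$ only through its residue modulo $\lfloor(\ell-1)/2\rfloor$. We also show that, as $q\to\infty$, the constraint costs asymptotically as many edges as a smallest $q$-chromatic $C_\ell$-free graph has.

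**Keywords:** Spectral radius; Maximum cut; Chromatic number; Cycle; Extremal graph

**AMS Subject Classification:** 05C50; 05C35

## 1. Introduction

All graphs are finite and simple. For a graph $G$, we write $e(G)$ for its size, $\chi(G)$ for its chromatic number, $A(G)$ for its adjacency matrix and $\lambda(G)$ for the largest eigenvalue of $A(G)$. The largest size of an $r$-partite subgraph of $G$ is denoted by $b_r(G)$. Isolated vertices are ignored when extremal graphs are described.

The study of the spectral radius under a fixed number of edges goes back to Brualdi and Hoffman [1]. Its Turán-type version asks for the maximum of $\lambda(G)$ over all $F$-free graphs of size $m$. Nosal [12] showed that the answer for the triangle is $\sqrt m$, and Nikiforov treated all cliques.

**Theorem 1.1** ([10]). *If $G$ is a $K_{r+1}$-free graph of size $m$, then $\lambda(G)^2\leqslant 2(1-1/r)m$.*

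Li, Liu and Zhang [8] extended this bound, up to $o(m)$, to every $F$ with $\chi(F)=r+1\geqslant3$. They also showed that nearly extremal graphs are nearly $r$-partite. For Turán's theorem such stability has an exact form: Füredi [5] proved that a $K_{r+1}$-free graph with $t$ edges fewer than the Turán graph of the same order becomes $r$-partite after at most $t$ edges are deleted. This raises the following question.

**Problem 1.** *Let $G$ be a $K_{r+1}$-free graph of size $m$ with $\lambda(G)^2\geqslant 2(1-1/r)(m-t)$. Can $G$ be made $r$-partite by deleting at most $t$ edges?*

Our first main result answers it affirmatively for all $r$, $m$ and $t$.

**Theorem 1.2.** *Let $r\geqslant2$. Every $K_{r+1}$-free graph $G$ satisfies*
$$\lambda(G)^2\leqslant 2\Big(1-\frac1r\Big)b_r(G).$$

The case $r=2$ is implicit in the usual proof of Nosal's bound. For $r\geqslant3$ we use a random partition and an inverse-probability estimate from the work of Liu, Tang and Zhang [9] on positive square energy. Our second main result allows any non-bipartite forbidden graph.

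**Theorem 1.3.** *Let $F$ be a fixed graph with $\chi(F)=r+1\geqslant3$. Every $F$-free graph $G$ of size $m$ satisfies $\lambda(G)^2\leqslant 2(1-1/r)\,b_r(G)+o(m)$.*

We next turn to cycles. Let $\ell\geqslant4$ and $k=\lfloor(\ell-1)/2\rfloor$. By results of Nikiforov [11], Zhai, Lin and Shu [15], and Li, Zhai and Shu [7], every $C_\ell$-free graph of large size $m$ satisfies
$$\lambda^2-(k-1)\lambda\leqslant m-\binom k2. \tag{1.1}$$
Equality holds for the complete split graphs $K_k\vee tK_1$. Li, Zhao and Zou [6] proved this bound for fans, friendship graphs and theta graphs.

Following the work of Simonovits [13] on Turán problems with chromatic conditions, Wang and Shu [14] imposed the further constraint $\chi(G)\geqslant q$. They found the extremal graphs for $q\leqslant\ell-1$. Their constructions contain $K_q$, so they are not $C_\ell$-free when $q\geqslant\ell$, and this range was left open.

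**Problem 2** ([14, Problem 6.1]). *Fix $\ell\geqslant4$ and $q\geqslant\ell$. For all large $m$, find the maximum spectral radius of a $C_\ell$-free graph of size $m$ with chromatic number at least $q$, and find all graphs attaining it.*

A *frame* is a graph $H$ with a distinguished $k$-clique $U$ such that no vertex outside $U$ has neighborhood $\emptyset$ or $U$. Let $H[t]$ be obtained from $H$ by adding $t$ new vertices, each with neighborhood $U$. Write $d_U(v)$ for the number of neighbors of $v$ in $U$, and $\mathbf 1_U$ for the characteristic vector of $U$. Define
$$\delta(H)=e(H-U)+\frac1k\sum_{v\notin U}d_U(v)\big(k-d_U(v)\big),\qquad M_H(z)=e(H)+\frac{kz}{\mathbf 1_U^{T}(zI-A(H))^{-1}\mathbf 1_U}.$$
The quantity $\delta(H)$ was introduced in [14].

For a residue $s$ modulo $k$, let $\mathcal H_s$ be the family of frames $H$ such that $H[\ell]$ is $C_\ell$-free, $\chi(H)\geqslant q$ and $e(H)\equiv s\pmod k$. Put $\delta_s=\min\{\delta(H):H\in\mathcal H_s\}$. Call $H\in\mathcal H_s$ *optimal* if, for each $H'\in\mathcal H_s$, we have $M_H(z)\leqslant M_{H'}(z)$ for all large $z$.

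Our third main result solves Problem 2.

**Theorem 1.4.** *Let $\ell\geqslant4$ and $q\geqslant\ell$, and let $s$ be a residue modulo $k$.*

(i) *Optimal frames exist. Each of them has $\delta(H)=\delta_s$, at most $k+2\delta_s$ vertices, and chromatic number exactly $q$.*

(ii) *Let $m\equiv s\pmod k$ be sufficiently large. The extremal graphs in Problem 2 are exactly the graphs $H[(m-e(H))/k]$ with $H\in\mathcal H_s$ optimal. Their spectral radius $\lambda$ is the largest root of $M_H(z)=m$, and*
$$\lambda^2-(k-1)\lambda=m-\binom k2-\delta_s+O(m^{-1/2}).$$

By (i), the same graphs are extremal under the constraint $\chi(G)=q$. Hence the range $q\geqslant\ell$ of [14, Problem 1.3] is settled as well.

Comparison with (1.1) shows that the constraint costs $\delta_s$ edges. We do not have a closed formula for $\delta_s$, but our last result identifies it asymptotically. Let $h(F,q)$ be the least size of an $F$-free graph with chromatic number at least $q$. It is finite whenever $F$ contains a cycle [2].

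**Theorem 1.5.** *Let $\ell\geqslant 4$, $q\geqslant\ell$ and $h=h(C_\ell,q)$. For every residue $s$,*
$$\frac{q-1}{q+7}\Big(h-\binom k2\Big)\leqslant\delta_s\leqslant h+\frac k4.$$
*In particular, $\delta_s=(1+O_\ell(1/q))\,h$.*

**Organization.** Section 2 contains notation and two basic lemmas. Section 3 treats the random partition and the structure of nearly extremal $C_\ell$-free graphs. The main results are proved in Section 4, and Section 5 contains some remarks.

## 2. Preliminaries

**Notation.** For vertex sets $X,Y$ and a vertex $v$, let $N(v)$ be the neighborhood of $v$ and $d_X(v)=|N(v)\cap X|$. Let $E(X)$ be the edge set of $G[X]$, let $e(X)=|E(X)|$, and let $e(X,Y)$ count the edges between $X$ and $Y$. For a vector $\boldsymbol x$ indexed by vertices, put $x(X)=\sum_{v\in X}x_v$.

**Some basic lemmas.** The first lemma is the standard combination of supersaturation [4] and the clique removal lemma [3].

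**Lemma 2.1.** *Let $F$ have $f$ vertices and chromatic number $r+1$, and let $\varepsilon'>0$. There are $\gamma>0$ and $n_0$ such that every graph on $n\geqslant n_0$ vertices with at most $\gamma n^f$ labeled copies of $F$ can be made $K_{r+1}$-free by deleting at most $\varepsilon'n^2$ edges.*

**Lemma 2.2.** *Let $H$ be a frame. The function $M_H$ is strictly increasing on $(\lambda(H),\infty)$, and for large $t$ the largest root of $M_H(z)=e(H[t])$ is $\lambda(H[t])$. Moreover, as $z\to\infty$,*
$$M_H(z)=z^2-(k-1)z+\binom k2+\delta(H)+O(1/z). \tag{2.1}$$

*Proof.* For $z>\lambda(H)$, put
$$g(z)=\mathbf 1_U^T(zI-A(H))^{-1}\mathbf 1_U=\sum_{j\geqslant0}a_jz^{-j-1},$$
where $a_j$ counts the walks of length $j$ in $H$ with both ends in $U$. Then $g$ is positive and decreasing, so $M_H$ is strictly increasing. Taking a Schur complement gives
$$\det\big(zI-A(H[t])\big)=\det\big(zI-A(H)\big)\,z^{t-1}\big(z-tg(z)\big).$$
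The equation $z=tg(z)$ is equivalent to $M_H(z)=e(H)+kt$. Since $\lambda(H[t])\geqslant\sqrt{kt}>\lambda(H)$ for large $t$, the assertion about the root follows.

Finally, $a_0=k$, $a_1=k(k-1)$ and $a_2=k(k-1)^2+\sum_{v\notin U}d_U(v)^2$. Therefore
$$\frac{kz}{g(z)}=z^2-(k-1)z-\frac1k\sum_{v\notin U}d_U(v)^2+O(1/z).$$
Adding $e(H)=\binom k2+\sum_{v\notin U}d_U(v)+e(H-U)$ gives (2.1). $\square$

## 3. Random partitions and nearly extremal graphs

### 3.1. An estimate for a random partition

Let $G$ be a graph with positive vertex weights $w_v$, and put $Z_0=V(G)$. As long as $Z_{i-1}\neq\emptyset$, choose a *pivot* $a_i\in Z_{i-1}$ with probability proportional to its weight, and set
$$Z_i=Z_{i-1}\cap N(a_i),\qquad V_i=Z_{i-1}\setminus Z_i.$$
The sets $V_i$ partition $V(G)$, and the pivots form a clique. Let $\pi_u$ be the probability that $u$ is a pivot. For an edge $uv$, let $p_{uv}$ be the probability that $u$ and $v$ lie in different parts. Both probabilities are positive, since $u$ may be the first pivot.

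This is the Caro–Wei greedy process on the complement of $G$. The next lemma is a weighted form of the inverse-probability estimate of Liu, Tang and Zhang [9], and we include a full proof.

**Lemma 3.1.** *For every vertex $u$,*
$$\frac{w_u}{\pi_u}+\sum_{v\in N(u)}\frac{w_v}{p_{uv}}\leqslant w(V(G)).$$

*Proof.* We use induction on the order of $G$. Put $W=w(V(G))$ and $R=N(u)$. If $R=\emptyset$, then $\pi_u=w_u/W$ and equality holds. So assume $R\ne\emptyset$. All sums below range over $R$.

For $a\in R$, let $o_a=w(N(a)\setminus R)$. This is positive because $u\in N(a)\setminus R$. Run the process on $G[N(a)]$, and let $w_uc_a$ be the probability that $u$ is a pivot. For $v\in R\cap N(a)$, let $p_{v,a}$ be the probability that this process separates $u$ from $v$. For $v\in R\setminus N(a)$, put $p_{v,a}=1$. Conditioning on the first pivot in $G$, we get
$$\frac{W\pi_u}{w_u}=1+\sum_aw_ac_a,\qquad Wp_{uv}=o_v+\sum_aw_ap_{v,a}. \tag{3.1}$$
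The induction hypothesis for $G[N(a)]$ can be written as
$$\frac1{c_a}+\sum_vw_v\Big(\frac1{p_{v,a}}-1\Big)\leqslant o_a. \tag{3.2}$$

Label $R$ as $1,\dots,d$ so that $o_1\geqslant\dots\geqslant o_d$, and define successively
$$\varphi_j=\frac{1-\sum_{i<j}w_i\varphi_i}{o_j+\sum_{i\geqslant j}w_i}.$$
Then $\varphi_{j+1}(o_{j+1}+\sum_{i>j}w_i)=\varphi_j(o_j+\sum_{i>j}w_i)$, so $0<\varphi_1\leqslant\dots\leqslant\varphi_d$. With $\mu_{av}=\min\{\varphi_a,\varphi_v\}$, the definition becomes
$$o_v\varphi_v+\sum_aw_a\mu_{av}=1\qquad(v\in R). \tag{3.3}$$

Put $\beta=\sum_aw_a\varphi_a$. Apply the Cauchy–Schwarz inequality to the identity $(1-\beta)+\sum_aw_a\varphi_a=1$ and to (3.3). By (3.1), this gives
$$\frac{w_u}{W\pi_u}\leqslant(1-\beta)^2+\sum_a\frac{w_a\varphi_a^2}{c_a}$$
and
$$\frac1{Wp_{uv}}\leqslant o_v\varphi_v^2+\sum_a\frac{w_a\mu_{av}^2}{p_{v,a}}\leqslant o_v\varphi_v^2+\sum_aw_a\mu_{av}^2+\sum_aw_a\varphi_a^2\Big(\frac1{p_{v,a}}-1\Big).$$
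Multiply the second inequality by $w_v$, sum over $v$, and add the first. By (3.2),
$$\frac1W\Big(\frac{w_u}{\pi_u}+\sum_v\frac{w_v}{p_{uv}}\Big)\leqslant(1-\beta)^2+2\sum_vw_vo_v\varphi_v^2+\sum_{a,v}w_aw_v\mu_{av}^2. \tag{3.4}$$
From (3.3) we have
$$2\sum_vw_vo_v\varphi_v^2=2\beta-\sum_{a,v}w_aw_v(\varphi_a+\varphi_v)\mu_{av}.$$
Also $(\varphi_a+\varphi_v)\mu_{av}-\mu_{av}^2=\varphi_a\varphi_v$. Hence the right side of (3.4) equals $(1-\beta)^2+2\beta-\beta^2=1$. $\square$

### 3.2. The structure of nearly extremal $C_\ell$-free graphs

For $\ell\geqslant5$, the next lemma is contained in [14, Lemma 3.9], where it is derived from the stability theorem of [8]. We give a direct proof that also covers $\ell=4$. It starts from the Perron-weighted count in the neighborhood of an extremal vertex used in [7, 6].

**Lemma 3.2.** *Fix $\ell\geqslant4$ and $T\geqslant0$. Let $G$ be a $C_\ell$-free graph of sufficiently large size $m$ without isolated vertices. If $\lambda=\lambda(G)$ satisfies $\lambda^2-(k-1)\lambda\geqslant m-T$, then $G=H[t]$ for a frame $H$ whose order is bounded in terms of $\ell$ and $T$.*

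*Proof.* Implicit constants depend only on $\ell$ and $T$. Note that $\lambda\geqslant\sqrt{m-T}$ is large. Take a nonnegative eigenvector $\boldsymbol x$ for $\lambda$ whose largest entry is $x_{u^*}=1$. Put $R=N(u^*)$ and $S=V(G)\setminus(R\cup\{u^*\})$. Then $x(R)=\lambda$ and
$$\lambda^2=|R|+\sum_{vw\in E(R)}(x_v+x_w)+\sum_{w\in S}d_R(w)x_w.$$
Thus $\lambda^2-m=\Phi-\Psi$, where
$$\Phi=\sum_{vw\in E(R)}(x_v+x_w-1),\qquad \Psi=e(S)+\sum_{w\in S}d_R(w)(1-x_w).$$
The hypothesis now reads
$$\Psi\leqslant T+\Phi-(k-1)\lambda. \tag{3.5}$$

The graph $G[R]$ has no path on $\ell-1$ vertices, and hence none on $2k+1$ vertices. So it has no subgraph of minimum degree at least $2k$, and therefore $e(X)\leqslant2k|X|$ for all $X\subseteq R$. Let $R_\tau=\{v\in R:x_v>\tau\}$, so that $\int_0^1|R_\tau|\,d\tau=\lambda$. Then
$$\Phi\leqslant\sum_{vw\in E(R)}\min\{x_v,x_w\}=\int_0^1e(R_\tau)\,d\tau\leqslant2k\lambda.$$
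By (3.5), $\Psi=O(\lambda)$. Define $L=\{v\in R:x_v>1/2,\ d_R(v)\geqslant1\}$.

**Claim 1.** *Only $O(1)$ vertices $w\in S$ with $x_w>7/8$ have a neighbor in $L$.*

*Proof of Claim 1.* Call a vertex $w\in S\cup\{u^*\}$ *full* if $x(N(w)\cap R)\geqslant3\lambda/4$. If $w\in S$ is not full and $x_w>7/8$, then $d_S(w)\geqslant\lambda/8$. There are at most $16e(S)/\lambda=O(1)$ such vertices.

The vertex $u^*$ is full, and any two full vertices have at least $\lambda/2$ common neighbors in $R$. Suppose that $w_1,\dots,w_k\in S$ are full and that $w_1$ has a neighbor $v\in L$. Joining $u^*,w_1,\dots,w_k$ cyclically through distinct common neighbors gives a $C_{2k+2}$.

If $\ell=2k+1$, then $k\geqslant2$. Choose a neighbor $v'\in R$ of $v$. Start with the path $u^*v'vw_1$, and join $w_1,\dots,w_{k-1},u^*$ in this order through new common neighbors. This gives a $C_{2k+1}$. In either case $G$ contains $C_\ell$. So fewer than $k$ full vertices of $S$ have a neighbor in $L$. $\square$

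**Claim 2.** $|L|=O(1)$.

*Proof of Claim 2.* Summing the eigenvalue equations over $L$ gives
$$\frac{\lambda|L|}2\leqslant|L|+\sum_{v\in L}x(N(v)\cap R)+\sum_{w\in S}d_L(w)x_w.$$
The first sum is at most $\int_0^12e(L\cup R_\tau)\,d\tau\leqslant4k(|L|+\lambda)$. If $x_w\leqslant7/8$, then $x_w\leqslant7(1-x_w)$. So Claim 1 yields
$$\sum_{w\in S}d_L(w)x_w\leqslant7\Psi+O(|L|). \tag{3.6}$$
Hence $\lambda|L|=O(|L|+\lambda)$, and the claim follows. $\square$

Put $R'=R\setminus L$ and $Z=\{v\in R':d_L(v)\geqslant k\}$. As $K_{k,k+1}$ contains a path on $2k+1$ vertices, $|Z|\leqslant k\binom{|L|}k=O(1)$. Splitting $\Phi$ according to the position of each edge, we obtain
$$\Phi=O(1)+\sum_{v\in R'\setminus Z}d_L(v)x_v-\sum_{u\in L}d_{R'}(u)(1-x_u)-\sum_{vw\in E(R')}(1-x_v-x_w).$$
Substitute this in (3.5) and use $\lambda\geqslant x(R'\setminus Z)$. Then
$$\Psi+\sum_{v\in R'\setminus Z}(k-1-d_L(v))x_v+\sum_{u\in L}d_{R'}(u)(1-x_u)+\sum_{vw\in E(R')}(1-x_v-x_w)=O(1). \tag{3.7}$$
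Every term on the left is nonnegative. For the last sum, this is because both ends of an edge in $R'$ have entries at most $1/2$.

**Claim 3.** *There is a $k$-set $U$ with $u^*\in U\subseteq L\cup\{u^*\}$ such that $x_u=1-O(1/\lambda)$ for all $u\in U$, and the common neighborhood $B$ of $U$ satisfies $x(R\setminus B)=O(1)$.*

*Proof of Claim 3.* For $k=1$, take $U=\{u^*\}$. Let $k\geqslant2$. By (3.7), the vertices of $R'$ with exactly $k-1$ neighbors in $L$ have total weight $\lambda-O(1)$. By Claim 2, some $(k-1)$-set $U'\subseteq L$ has $\Omega(\lambda)$ common neighbors in $R'$. Then (3.7) gives $1-x_u=O(1/\lambda)$ for each $u\in U'$.

For such $u$, (3.6) and (3.7) give $x(N(u)\cap S)=O(1)$. The eigenvalue equation at $u$ now shows that $x(N(u)\cap R)=\lambda-O(1)$. So $U=U'\cup\{u^*\}$ has the required properties. $\square$

**Claim 4.** *We have $x_v=O(1/\lambda)$ for all $v\notin U$, and $e(G-U)=O(1)$.*

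*Proof of Claim 4.* Note that $|B|\geqslant\lambda-O(1)$. Suppose that $v\notin U$ has two neighbors in $B$. They are joined by a path of length $2k$ that avoids $v$ and alternates between $B$ and $U$. If $k\geqslant2$, then $U$ spans an edge, and using it gives a path of length $2k-1$ instead. So $G$ contains $C_\ell$, a contradiction. Therefore
$$\lambda x_v\leqslant k+1+x(R\setminus B)+d_S(v)=O(1)+d_S(v)\qquad(v\notin U).$$
By (3.7), $e(S)=O(1)$. Hence $x_w=O(1/\lambda)$ for $w\in S$, and then $\Psi=O(1)$ gives $e(R,S)=O(1)$. The displayed inequality now gives $x_v=O(1/\lambda)$ for all $v\notin U$. In particular $L\subseteq U$, and the last sum in (3.7) shows that $e(R')=O(1)$. Thus $e(G-U)=O(1)$. $\square$

We now finish the proof of the lemma. Put $\sigma=\sum_{u\in U}x_u^2$, and put $y_v=x(N(v)\cap U)$ for $v\notin U$. The eigenvalue equations on $U$ give
$$\lambda\sigma=2\sum_{uu'\in E(U)}x_ux_{u'}+\sum_{v\notin U}y_vx_v.$$
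By Claim 4, $\sum_{v\notin U}|\lambda x_v-y_v|=O(1/\lambda)$. Hence
$$\lambda^2\sigma=2\lambda\sum_{uu'\in E(U)}x_ux_{u'}+\sum_{v\notin U}y_v^2+O(1/\lambda). \tag{3.8}$$

Let $\nu$ be the number of non-adjacent pairs in $U$, and let $p$ be the number of vertices $v\notin U$ with $0<d_U(v)<k$. By Claim 3, $x_u^2\geqslant1/2$ for $u\in U$. Thus $2\sum_{uu'\in E(U)}x_ux_{u'}\leqslant(k-1)\sigma-\nu$. By the Cauchy–Schwarz inequality, $y_v^2\leqslant d_U(v)\sigma$, and $y_v^2\leqslant d_U(v)(\sigma-1/2)$ when $d_U(v)<k$. So (3.8) gives
$$\sigma\big(\lambda^2-(k-1)\lambda\big)\leqslant\sigma m-\lambda\nu-\frac p2+O(1/\lambda).$$
By the hypothesis, $\lambda\nu+p/2=O(1)$. Therefore $U$ is a clique and $p=O(1)$.

Every vertex outside $U$ whose neighborhood is not $U$ is counted by $p$ or lies on an edge of $G-U$. There are $O(1)$ such vertices, and together with $U$ they induce the required frame. $\square$

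## 4. Proofs of Theorems 1.2, 1.3, 1.4 and 1.5

**Proof of Theorem 1.2.** Since $b_r$ does not increase on passing to a subgraph, we may assume that $G$ is connected and has an edge. Let $\boldsymbol x$ be its positive unit Perron vector, and form the random partition of Section 3.1 with weights $w_v=x_v^2$.

The pivots form a clique, so there are at most $r$ pivots and at most $r$ parts. Taking expectations gives
$$\sum_u\pi_u\leqslant r,\qquad\sum_{uv\in E(G)}p_{uv}\leqslant b_r(G).$$
Multiply the inequality of Lemma 3.1 by $w_u$ and sum over $u$. As $\sum_uw_u=1$, the Cauchy–Schwarz inequality gives
$$2\sum_{uv\in E(G)}\frac{w_uw_v}{p_{uv}}\leqslant1-\sum_u\frac{w_u^2}{\pi_u}\leqslant1-\frac1{\sum_u\pi_u}\leqslant1-\frac1r.$$
A second application of the same inequality yields
$$\lambda(G)^2=4\Big(\sum_{uv\in E(G)}x_ux_v\Big)^2\leqslant4\Big(\sum_{uv\in E(G)}p_{uv}\Big)\Big(\sum_{uv\in E(G)}\frac{w_uw_v}{p_{uv}}\Big)\leqslant2\Big(1-\frac1r\Big)b_r(G).\qquad\square$$

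**Proof of Theorem 1.3.** As $m$ is large, we may assume that $F$ has no isolated vertices. Let $f=|V(F)|$ and fix $\varepsilon\in(0,1/2)$. Take $\gamma$ and $n_0$ from Lemma 2.1 with $\varepsilon'=\varepsilon^2/4$. Let $\boldsymbol x$ be a nonnegative unit eigenvector for $\lambda(G)$, and give each edge $uv$ the weight $x_ux_v$. We shall make $G$ free of $K_{r+1}$ by deleting edges of total weight at most $4\varepsilon\sqrt m+O(1)$.

Among the numbers $\varepsilon^{4j}\gamma/f^2$ with $0\leqslant j<\lceil\varepsilon^{-2}\rceil$, there is one, say $\eta$, for which the set $D=\{v:\varepsilon^4\eta<x_v^2\leqslant\eta\}$ satisfies $\sum_{v\in D}x_v^2\leqslant\varepsilon^2$. Let $X=\{v:x_v^2>\eta\}$. Split the remaining vertices into the set $Y$ of those with $x_v<1/(\varepsilon\sqrt{\eta m})$ and the set $Q$ of all others. Delete the following edges.

- The edges meeting $D$. By the Cauchy–Schwarz inequality, their total weight is at most $\varepsilon\sqrt m$.
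- The edges inside $X$. Their total weight is $O(1)$, since $|X|\leqslant1/\eta$.
- The edges between $X$ and $Q$. Their total weight is at most $x(X)x(Q)\leqslant\eta^{-1/2}\cdot\varepsilon\sqrt{\eta m}=\varepsilon\sqrt m$.
- The edges with one end in $Y$ and the other in $Y\cup Q$. Each has weight at most $\varepsilon^2\sqrt\eta/(\varepsilon\sqrt{\eta m})=\varepsilon/\sqrt m$, so their total weight is at most $\varepsilon\sqrt m$.

The remaining edges form the disjoint union of $G[Q]$ and a bipartite graph between $X$ and $Y$.

Choose an integer $N\geqslant\max\{|Q|,n_0,1/\eta\}$. Blow up each $v\in Q$ into an independent class of $\lceil x_v^2N\rceil$ vertices, and add isolated vertices until the order is $n=2N$. Each class has at most $\eta n$ vertices. Since $G$ is $F$-free, every copy of $F$ in the blow-up uses two vertices of some class. So there are at most $\binom f2\eta n^f\leqslant\gamma n^f$ labeled copies of $F$. By Lemma 2.1, deleting at most $\varepsilon^2N^2$ edges makes the blow-up $K_{r+1}$-free.

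Pick a representative of each class uniformly and independently. Delete an edge of $G[Q]$ if the edge between the corresponding representatives was deleted. What remains of $G[Q]$ is $K_{r+1}$-free. The expected sum of $x_u^2x_v^2$ over the newly deleted edges is at most $\varepsilon^2$. So for some choice of representatives, their total weight is at most $\varepsilon\sqrt m$.

We have found a $K_{r+1}$-free subgraph $G'$ of $G$ with $\lambda(G')\geqslant\lambda(G)-8\varepsilon\sqrt m-O(1)$. By Theorem 1.2, for large $m$,
$$\lambda(G)\leqslant\sqrt{2(1-1/r)\,b_r(G)}+9\varepsilon\sqrt m.$$
Since $b_r(G)\leqslant m$ and $\varepsilon$ is arbitrary, the theorem follows. $\square$

We prove Theorem 1.5 before Theorem 1.4, because its proof also shows that $\mathcal H_s\neq\emptyset$.

**Proof of Theorem 1.5.** Let $J$ be a $C_\ell$-free graph with $h$ edges, no isolated vertices and $\chi(J)\geqslant q$. By minimality, $J$ has minimum degree at least $q-1>k$. Identify a vertex $z$ of $J$ with a vertex of a $k$-clique $U$. This gives a frame with $\delta=h-d_J(z)/k$.

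If necessary, add one vertex with $j$ neighbors in $U$, where $0<j<k$, to make the size congruent to $s$. This increases $\delta$ by $j(k-j)/k\leqslant k/4$. Call the resulting frame $H$. Every cycle of $H[\ell]$ lies in $J$ or has length at most $2k<\ell$. So $H\in\mathcal H_s$, and the upper bound follows.

For the lower bound, let $H\in\mathcal H_s$ and let $J$ be a $q$-critical subgraph of $H$. Then $e(J)\geqslant h$. Put $J'=J-U$ and $n'=|V(J')|$. The minimum degree of $J'$ is at least
$$a:=q-1-k\geqslant\frac{q-1}2\geqslant k.$$
Hence $n'\leqslant2e(J')/a\leqslant4\delta(H)/(q-1)$. With $d_U$ taken in $H$, we have
$$h\leqslant\binom k2+e(J')+\sum_{v\in V(J')}d_U(v)\leqslant\binom k2+\delta(H)+\frac1k\sum_{v\in V(J')}d_U(v)^2. \tag{4.1}$$

Let $Y=\{v\in V(J'):d_U(v)\geqslant2\}$, which is empty if $k=1$. Suppose that distinct $y,y'\in Y$ have a common neighbor $z$ in $J'$. Then there is a path $uyzy'u'$ with distinct $u,u'\in U$. The split graph formed by $U$ and the $\ell$ new vertices of $H[\ell]$ contains $u$–$u'$ paths of lengths $2k-3$ and $2k-2$. One of them completes a $C_\ell$, a contradiction.

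Thus the vertices of $Y$ have disjoint neighborhoods in $J'$, and $|Y|\leqslant n'/a\leqslant n'/k$. It follows that
$$\frac1k\sum_{v\in V(J')}d_U(v)^2\leqslant\frac{n'}k+k|Y|\leqslant2n'\leqslant\frac{8\delta(H)}{q-1}.$$
Substituting this in (4.1) gives the lower bound. The last assertion follows because $h\geqslant\binom q2$. $\square$

**Proof of Theorem 1.4.** (i) In a frame $H$, each vertex outside $U$ lies on an edge of $H-U$ or satisfies $0<d_U(v)<k$. In the second case it contributes at least $1/2$ to $\delta(H)$. Therefore $|V(H)|\leqslant k+2\delta(H)$. Since $k\delta(H)$ is a nonnegative integer, the minimum $\delta_s$ is attained, and only by finitely many frames up to isomorphism.

By (2.1), $\delta(H)<\delta(H')$ implies $M_H(z)<M_{H'}(z)$ for large $z$. Two rational functions are either equal or strictly ordered for all large $z$. So optimal frames exist, all have $\delta(H)=\delta_s$, and all have the same function $M_H$, which we denote by $M$.

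Suppose that an optimal frame $H$ has $\chi(H)>q$. Since $q>k+1$, the graph $H-U$ has an edge. Delete this edge and attach a pendant vertex to $U$. Then discard all vertices outside $U$ with neighborhood $\emptyset$ or $U$, and call the resulting frame $H'$.

Its size is congruent to $s$, and $H'[\ell]$ is $C_\ell$-free. Deleting an edge lowers the chromatic number by at most one, and the discarded vertices have degree at most $k<q-1$. So $\chi(H')\geqslant q$, and $H'\in\mathcal H_s$. But $\delta(H')=\delta(H)-1+(k-1)/k<\delta_s$, a contradiction.

(ii) Let $H^*$ be optimal and put $G^*=H^*[(m-e(H^*))/k]$. A copy of $C_\ell$ in $G^*$ would use at most $\ell$ of the added vertices, so $G^*$ is $C_\ell$-free. Also $\chi(G^*)\geqslant q$. By Lemma 2.2, $\lambda^*=\lambda(G^*)$ is the largest root of $M(z)=m$, so it does not depend on the choice of $H^*$. By (2.1),
$$(\lambda^*)^2-(k-1)\lambda^*=m-\binom k2-\delta_s+O(m^{-1/2}).$$

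Let $G$ be any extremal graph. Then $\lambda(G)\geqslant\lambda^*$, so Lemma 3.2 applies with $T=\binom k2+\delta_s+1$. Hence $G=H[t]$, where $H$ belongs to a finite family of frames that does not depend on $m$. For large $m$ we have $t\geqslant\ell$, so $H[\ell]$ is $C_\ell$-free. Moreover, $q\leqslant\chi(G)\leqslant\max\{\chi(H),k+1\}$ and $e(H)\equiv m\pmod k$. Thus $H\in\mathcal H_s$.

Suppose that $H$ is not optimal. Then $M(z)<M_H(z)$ for all large $z$, and the threshold can be chosen uniformly over the finite family. By Lemma 2.2,
$$M(\lambda(G))<M_H(\lambda(G))=m=M(\lambda^*).$$
As $M$ is increasing, $\lambda(G)<\lambda^*$, a contradiction. So $H$ is optimal and $\lambda(G)=\lambda^*$. Consequently every optimal frame gives an extremal graph, and there are no others. $\square$

## 5. Concluding remarks

Theorem 1.2 also bounds the cost of a chromatic constraint when a clique is forbidden. If $\chi(G)\geqslant q$, then in every $r$-partition of $G$ some part has chromatic number at least $q/r$. Hence every $K_{r+1}$-free graph of size $m$ with $\chi(G)\geqslant q$ satisfies
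$$\lambda(G)^2\leqslant2\Big(1-\frac1r\Big)\big(m-h(K_{r+1},\lceil q/r\rceil)\big).$$
The disjoint union of a large regular Turán graph and a smallest $q$-chromatic $K_{r+1}$-free graph shows that the subtracted term cannot exceed $h(K_{r+1},q)$.

Equality holds in Theorem 1.2 for regular complete $r$-partite graphs. For $r=2$ and $r=3$ it also holds for some graphs that are far from $r$-partite. The blow-up of $C_5$ with classes of size $a$ has $\lambda=2a$ and $b_2=4a^2$.

For $r=3$, join the blow-up of $C_5$ with classes of size $5a$ to an independent set of size $8a$. This graph is $K_4$-free, with $m=325a^2$ and $\lambda=20a$. Choosing one vertex at random from each of its six classes gives a $4$-chromatic wheel, which contains any given edge with probability at most $1/(25a^2)$. So every $3$-partition leaves at least $25a^2$ edges inside its parts, and $b_3=300a^2=\frac34\lambda^2$.

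Thus the bound $t$ in Problem 1 is best possible for $r=2,3$. We do not know whether this remains true for larger $r$.

**Problem 3.** *For $r\geqslant4$, what is the least $c_r$ such that every $K_{r+1}$-free graph of size $m$ with $\lambda(G)^2\geqslant2(1-1/r)(m-t)$ can be made $r$-partite by deleting at most $c_rt$ edges?*
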